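\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{physics}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\title{Permanent death of entanglement and survival of discord-like correlations in the $N$-qubit spin squeezing model under intrinsic decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Intrinsic decoherence dephases a quantum system in its energy basis. In two-qubit examples of the spin squeezing model, entanglement has been seen to die suddenly while discord-like correlations remain. We prove this behaviour for a pair of qubits in the $N$-qubit model. Suppose that a symmetric initial state has weight larger than a constant times $1/N$ away from at most four exceptional energies. Then the concurrence becomes exactly zero in finite time and never revives, while the local quantum uncertainty, trace distance discord and uncertainty-induced nonlocality stay above a constant times that weight. The order $1/N$ is optimal. For a generic coherent spin state the death occurs within a time of order $N^{-1/2}$, and this exponent is sharp. For one-axis twisting with $N\geq5$, no symmetric initial state loses its discord. We also give the large-$N$ steady correlations in closed form, and show that the trace distance discord of any two-qubit state is at least its concurrence.

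\section{Introduction}
Entanglement is the best known form of nonclassical correlation, but noise can remove it completely in a finite time, an effect called sudden death \cite{YuEberly}. Separable states can still carry quantum discord \cite{Ollivier}, which is much harder to remove because the states without it form a set of measure zero \cite{Ferraro}. This general fact does not decide whether entanglement dies in a given model, nor how much discord is left at long times.\\

Several computable quantifiers are available for such questions. Trace distance discord (TDD) measures the least disturbance caused by a local measurement \cite{Nakano,Ciccarello}. Local quantum uncertainty (LQU) \cite{Girolami} and uncertainty-induced nonlocality (UIN) \cite{Wu} are built on the Wigner--Yanase skew information. Roga et al.\ compared TDD with LQU \cite{Roga}, and Nakano et al.\ showed that TDD is never smaller than the negativity \cite{Nakano}.\\

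Milburn's intrinsic decoherence \cite{Milburn} is a model of dephasing that conserves energy. Abhignan and Muthuganesan applied it to two qubits with one-axis twisting in a transverse field \cite{AM}. From plots for Bell diagonal and Werner states, they found that entanglement can die suddenly while LQU and UIN reach nonzero steady values. Dahbi et al.\ \cite{Dahbi} and, more recently, Aljuaydi et al.\ \cite{Aljuaydi} made similar studies of other two-qubit Hamiltonians. For $N$ qubits, Wang and Sanders \cite{WangSanders} and Vidal et al.\ \cite{Vidal} studied pairwise entanglement under unitary evolution. Wang et al.\ \cite{WangNori} and Guo et al.\ \cite{Guo} followed the squeezing and the discord of twisted states under independent noise on each qubit. Koashi et al.\ showed that permutation symmetry limits the pair concurrence to $2/N$ \cite{Koashi}, which does not force it to vanish. Hern\'andez et al.\ proved that decoherence prolongs the agreement between quantum and classical dynamics \cite{HRR}. We use an estimate of that kind, which in the present model holds uniformly in time.\\

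In this article, we turn the observation of Ref.~\cite{AM} into theorems for $N$ qubits. The main one, Result 1, holds for the general spin squeezing Hamiltonian and extends to permutation-invariant initial states. It gives permanent death of entanglement and a lower bound on the discord-like measures through a single matrix inequality. Results 2--4 give the least discord that can survive, the time of death and the steady values. Sec.~2 describes the model and derives the estimates for the evolved state. Sec.~3 defines the measures and compares them. Sec.~4 states and proves the results, and Sec.~5 concludes.

\section{Intrinsic decoherence and the $N$-qubit spin squeezing model}
Milburn's equation for the state $\varrho$ of $N$ qubits, with decoherence parameter $\gamma>0$, is
\begin{equation}
\frac{d\varrho}{dt}=-i[H,\varrho]-\frac{\gamma}{2}[H,[H,\varrho]].
\end{equation}
As one checks in the energy basis, its solution is a unitary evolution averaged over a random time,
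\begin{equation}\label{eq:gauss}
\varrho(t)=\mathbb{E}\big[e^{-iH\tau}\varrho(0)e^{iH\tau}\big],\qquad \tau=t+\sqrt{\gamma t}\,Z,
\end{equation}
where $Z$ is a standard normal variable. Observables evolve by $\Phi_t=\exp[t(\delta+\gamma\delta^2/2)]$ with $\delta=i[H,\cdot\,]$. This map is positive, does not increase the operator norm and fixes every function of $H$. The steady state $\varrho(\infty)$ is a mixture of eigenstates of $H$.

With $S_a=\frac12\sum_{i=1}^N\sigma_a^i$, we consider
\begin{equation}\label{eq:H}
H=\frac{\mu S_x^2+\zeta S_y^2+\Gamma(S_xS_y+S_yS_x)}{N-1}+BS_z ,
\end{equation}
which for $N=2$ is the Hamiltonian of Ref.~\cite{AM}. A rotation about $z$, which changes no correlation measure, turns the numerator into $\mu_1S_x^2+\mu_2S_y^2$. We work in this frame and assume throughout that $B>0$ and $\mu_1\neq\mu_2$. One-axis twisting is the case $\mu_1=\mu>0$, $\mu_2=0$.

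Unless stated otherwise, $\varrho(0)$ is \emph{symmetric}, meaning that it is supported on the subspace of total spin $N/2$. The state of any two qubits has the Fano--Bloch form $\rho=\frac14\sum_{\alpha,\beta=0}^3R_{\alpha\beta}\,\sigma_\alpha\otimes\sigma_\beta$, where
\begin{equation}\label{eq:R}
R=\begin{pmatrix}1&s^{T}\\ s&T\end{pmatrix},\qquad
s_a=\frac{2\langle S_a\rangle}{N},\qquad
T_{ab}=\frac{2\langle S_aS_b+S_bS_a\rangle-N\delta_{ab}}{N(N-1)}.
\end{equation}
Positivity of the spin covariance matrix gives $R\geq-I/(N-1)$. Symmetric states have $\Tr T=1$.

Below, $c$, $C$ and $\nu$ are positive constants that may change from line to line. Like the constants in $O(\cdot)$, they may depend on the couplings, on $\gamma$ and on the data fixed in each statement, but never on $N$ or $t$.

\paragraph{Classical orbits.}
For $n=(n_1,n_2,n_3)=(x,y,z)$ on the unit sphere, and with $n_0=1$, the classical energy and velocity are
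\begin{equation}\label{eq:flow}
h(n)=\tfrac12(\mu_1x^2+\mu_2y^2)+Bz,\qquad \dot n=v(n)=(\mu_1x,\mu_2y,B)\times n .
\end{equation}
Put $L=v\cdot\nabla$. The classical counterpart of $\Phi_t$ is $P_tf(n)=\mathbb{E}f(n(\tau))$, with $\tau$ as in Eq.~\eqref{eq:gauss}, and its generator is $G=L+\gamma L^2/2$. We call the energies in
\begin{equation}
\Ec=\{-B,B\}\cup\Big\{\frac{\mu_i^2+B^2}{2\mu_i}:\ i=1,2,\ \mu_i\neq0\Big\}
\end{equation}
exceptional. A zero of $v$ is either a pole, or has $y=0$, $z=B/\mu_1$, or has $x=0$, $z=B/\mu_2$. In each case its energy is in $\Ec$. Every other level set of $h$ therefore consists of finitely many periodic orbits.

The geometric fact behind our results is that \emph{no orbit of energy $\varepsilon\notin\Ec$ lies in a plane}. Such an orbit would be a circle. On its plane, the quadratic $h-\varepsilon$ would be a multiple $\vartheta(|n|^2-1)$ of the equation of that circle. Then $h-\varepsilon-\vartheta(|n|^2-1)$ would be a product of two affine functions, so its matrix in the variables $(x,y,z,1)$,
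\[
\begin{pmatrix}\mu_1/2-\vartheta&0\\0&\mu_2/2-\vartheta\end{pmatrix}\oplus
\begin{pmatrix}-\vartheta&B/2\\B/2&\vartheta-\varepsilon\end{pmatrix},
\]
would have rank at most two. Both blocks are nonzero, so both would be singular. This gives $\vartheta=\mu_i/2$ and $\vartheta(\varepsilon-\vartheta)=B^2/4$, that is, $\varepsilon\in\Ec$.

\paragraph{Evolved observables.}
Let $\ket{n}$ be the coherent spin state with all qubits along $n$. We use the coherent-state quantization of Berezin and Lieb \cite{Berezin,Lieb},
\[
Q(f)=(N+1)\int f(n)\ket{n}\!\bra{n}\,dn ,
\]
where $dn$ is the normalized area. The map $Q$ is positive and $Q(1)=I$, so $\|Q(f)\|\leq\|f\|_\infty$. Under the probability density $(N+1)|\langle n^*|n\rangle|^2$, the mean of $n-n^*$ is $-2n^*/(N+2)$ and the mean of $|n-n^*|^2$ is $4/(N+2)$. Taylor's formula then gives
\begin{equation}\label{eq:berezin}
\bra{n^*}Q(f)\ket{n^*}=f(n^*)+O(\|f\|_{C^2}/N).
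\end{equation}

Let $D=(\nabla+i\,n\times\nabla)/2$, where $\nabla$ is the gradient on the sphere. The one-qubit projector $\pi_n=(I+n\cdot\sigma)/2$ obeys $\frac12\sigma_a\pi_n=(\frac12n_a+D_a)\pi_n$. Summing over the qubits and integrating by parts, we get
\begin{equation}\label{eq:SQ}
S_aQ(f)=Q\big((Jn_a-D_a)f\big),\qquad Q(f)S_a=Q\big((Jn_a-\bar D_a)f\big),\qquad J=\tfrac N2+1 .
\end{equation}
Here $(Jn_a-D_a)^2=J^2n_a^2-\frac J2(1-n_a^2)-2Jn_aD_a+D_a^2$. Hence, exactly,
\begin{equation}\label{eq:LN}
\delta Q(f)=Q(L_Nf),\qquad
L_N=L+\frac1{N-1}\sum_{a=1,2}\mu_a\big[3n_a(n\times\nabla)_a+i(D_a^2-\bar D_a^2)\big].
\end{equation}
Applying Eq.~\eqref{eq:SQ} to $f=1$ also gives $R_{\alpha\beta}=\langle Q(r_{\alpha\beta})\rangle$, with $r_{00}=1$ and
\begin{equation}\label{eq:r}
r_{0a}=\frac{N+2}{N}n_a,\qquad r_{ab}=\frac{(N+2)(N+3)n_an_b-2(N+1)\delta_{ab}}{N(N-1)} .
\end{equation}
Thus $r_{\alpha\beta}=n_\alpha n_\beta+O(1/N)$, together with all derivatives.

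Write $\hat h=2H/N$. Eq.~\eqref{eq:SQ} shows that $\|\hat hQ(f)-Q(hf)\|\leq C\|f\|_{C^2}/N$. The derivative of $e^{-iu\hat h}Q(e^{iuh})$ in the real variable $u$ therefore has norm at most $C(1+u^2)/N$. Integrating in $u$ and using Fourier inversion, we find for each fixed smooth $g$ of compact support that $Q(g(h))=g(\hat h)+O(1/N)$. Since $\Phi_t$ fixes $g(\hat h)$,
\begin{equation}\label{eq:energy}
\|\Phi_tQ(g(h))-g(\hat h)\|\leq C/N\qquad\text{for all }t\geq0 .
\end{equation}
Next, $G_N=L_N+\gamma L_N^2/2$ satisfies $\|(G_N-G)f\|_\infty\leq C\|f\|_{C^4}/N$. The derivative of $\Phi_{t-u}Q(P_uf)$ in $u$ is $\Phi_{t-u}Q((G-G_N)P_uf)$, so
\begin{equation}\label{eq:duhamel}
\|\Phi_tQ(f)-Q(P_tf)\|\leq\frac CN\int_0^t\|P_uf\|_{C^4}\,du .
\end{equation}

Finally, fix a smooth $\chi:\mathbb R\to[0,1]$ whose support is compact and disjoint from $\Ec$. For a fixed smooth $f$, let $\bar f(n)$ be its time average over the orbit through $n$, and put $f^\circ=\chi(h)(f-\bar f)$. The support of $\chi(h)$ is covered by finitely many annuli of periodic orbits. Each has smooth coordinates $(h,\theta)$ in which $L=\omega(h)\partial_\theta$, with $\omega\geq\omega_0>0$. There $f^\circ=\sum_{l\neq0}f_l(h)e^{il\theta}$ with rapidly decreasing coefficients, and $P_t$ multiplies the $l$th term by $\exp(il\omega t-\gamma l^2\omega^2t/2)$. Four derivatives cost only a polynomial in $l$ and $t$. Taking $\nu=\gamma\omega_0^2/4$ and using Eq.~\eqref{eq:duhamel}, we obtain
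\begin{equation}\label{eq:decay}
\|P_tf^\circ\|_{C^4}\leq Ce^{-\nu t},\qquad \|\Phi_tQ(f^\circ)\|\leq Ce^{-\nu t}+\frac CN\qquad\text{for all }t\geq0 .
\end{equation}

\section{Quantum correlation measures}
We now relate the four measures to the matrix $R$. All are normalized to one on a Bell state. For a unit vector $k$ we write $K=k\cdot\sigma\otimes I$, and $F$ denotes the swap of the two qubits.

\subsection{Concurrence}
The concurrence is $\Cc=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$, where the $\lambda_i$ are the square roots of the eigenvalues of $\rho(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$ in decreasing order \cite{Wootters}. It vanishes exactly when the partial transpose $\rho^{T_b}$ is positive \cite{Horodecki}. If $\rho$ commutes with $F$, then
\begin{equation}\label{eq:sep}
R\geq0\quad\Longrightarrow\quad\Cc=0,
\end{equation}
and for symmetric states the converse also holds. The symmetric case is known \cite{UshaDevi,Bohnet}.

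To prove this, let $p=(1-\Tr T)/4$ be the singlet weight. For $A=\sum_\alpha\xi_\alpha\sigma_\alpha$ and $\ket A=(A\otimes I)(\ket{00}+\ket{11})$,
\[
\bra A\rho^{T_b}\ket A=\Tr[(A\otimes A^\dagger)F\rho]
=\xi^\dagger\begin{pmatrix}1-2p&s^T\\ s&T+2pI\end{pmatrix}\xi .
\]
For symmetric states $p=0$ and this matrix is $R$. In general, $R\geq0$ means $T\geq ss^T$, so $|s|^2\leq1-4p$. Then $ss^T/(1-2p)\leq ss^T+2pI\leq T+2pI$, and the matrix is positive.

\subsection{Local quantum uncertainty}
LQU is given by \cite{Girolami}
\begin{equation}
\Uc=\min_k\big[1-\Tr(\sqrt\rho K\sqrt\rho K)\big]=1-\lambda_{\max}(W),\qquad
W_{ab}=\Tr[\sqrt\rho(\sigma_a\otimes I)\sqrt\rho(\sigma_b\otimes I)].
\end{equation}
If $\rho$ is symmetric, it has no singlet weight, whereas $K\rho K$ has singlet weight $p_k=(1-k^TTk)/2$. The Cauchy--Schwarz inequality on the triplet subspace gives $\Tr(\sqrt\rho\sqrt{K\rho K})\leq\sqrt{1-p_k}$. For symmetric states, therefore,
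\begin{equation}\label{eq:Delta}
\Uc\geq\Delta/2,\qquad \Delta=\min_kp_k .
\end{equation}
Since $\Tr T=1$, $\Delta$ is the mean of the two smallest eigenvalues of $T$.

\subsection{Trace distance discord}
A measurement along $k$ maps $\rho$ to $(\rho+K\rho K)/2$, so TDD is
\begin{equation}
\Tc=\min_k\tfrac12\|\rho-K\rho K\|_1 .
\end{equation}
Testing $\rho-K\rho K$ against $u\cdot\sigma\otimes u\cdot\sigma$ with a unit vector $u\perp k$ gives $\Tc\geq\lambda_{\min}(T)$. For symmetric states, testing against the singlet projector gives $\Tc\geq\Delta$.

For $T=\mathrm{diag}(T_x,T_y,T_z)$ and $s$ along $z$, let $T_>$ and $T_<$ be the larger and smaller of $|T_x|$ and $|T_y|$. The X-state formula of Ref.~\cite{Ciccarello} is
\begin{equation}\label{eq:X}
\Tc^2=\frac{T_>^2\max\{T_z^2,T_<^2+s_z^2\}-T_<^2\min\{T_z^2,T_>^2\}}{\max\{T_z^2,T_<^2+s_z^2\}-\min\{T_z^2,T_>^2\}+T_>^2-T_<^2}.
\end{equation}
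It reduces to $\Tc=T_>$ when $T_>=T_<$ or $|T_z|\geq T_>$.

Every two-qubit state satisfies
\begin{equation}\label{eq:order}
\Uc\leq\Tc\leq\sqrt{\Uc(2-\Uc)}\qquad\text{and}\qquad\Cc\leq\Tc .
\end{equation}
The first chain follows from Table III of Ref.~\cite{Roga}, where $\Uc$ and $\Tc^2$ are the Hellinger and trace discords of response. We have not seen the last inequality in the literature. It is an equality for pure states, and it strengthens the bound of Ref.~\cite{Nakano} because the negativity never exceeds the concurrence \cite{VADD}.

To prove it, we may assume by continuity that $\rho$ is entangled and has full rank. By Ref.~\cite{VDD}, there are $A_1,A_2\in SL(2,\mathbb C)$ for which $\rho'=(A_1\otimes A_2)\rho(A_1\otimes A_2)^\dagger$ is Bell diagonal, and such maps preserve the concurrence of unnormalized states. A local rotation puts the largest weight of $\rho'$ on the singlet. This gives the witness form of the concurrence due to Verstraete,
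\[
\Cc=-\Tr(\rho'F)=-\Tr[\rho\,(I\otimes A^\dagger)F(I\otimes A)],\qquad A=A_1^\dagger A_2 .
\]
Fix $k$, and let $\ket0,\ket1$ be the eigenvectors of $k\cdot\sigma$. Let $\rho^{ij}$ be the $2\times2$ blocks of $\rho$ in this basis of the first qubit, and put $X=\rho^{01}$ and $\ket{g_i}=A^\dagger\ket i$. Then
\[
\Cc=-\bra{g_0}\rho^{00}\ket{g_0}-\bra{g_1}\rho^{11}\ket{g_1}-2\,\mathrm{Re}\bra{g_1}X\ket{g_0}
\leq2|\bra{g_1}X\ket{g_0}|-2|\bra{g_0}X\ket{g_1}| ,
\]
where we used positivity of $\rho$ on the vectors $\ket{0,g_0}+e^{i\varphi}\ket{1,g_1}$. The right side does not depend on the phase of $g_1$, so we choose $\langle g_0|g_1\rangle$ real. The matrix $Y=\ket{g_0}\!\bra{g_1}-\ket{g_1}\!\bra{g_0}$ is then anti-Hermitian and traceless, with $|\det Y|=|\det A|^2=1$. It is therefore unitary, and
\[
\Cc\leq2|\Tr(XY)|\leq2\|X\|_1=\tfrac12\|\rho-K\rho K\|_1 .
\]
Minimizing over $k$ completes the proof.

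\subsection{Uncertainty-induced quantum nonlocality}
UIN, denoted $\Uc_c$, is the maximum of $1-\Tr(\sqrt\rho K\sqrt\rho K)$ over those $k\cdot\sigma$ that commute with the state of the first qubit \cite{Wu}. For $s\neq0$ it equals $1-s^TWs/|s|^2$. Clearly $\Uc_c\geq\Uc$, so every lower bound on LQU also holds for UIN.

\section{Results and Discussion}
We start with a remark that holds for every $N$. By Eq.~\eqref{eq:order}, TDD and LQU vanish together. They do so exactly when $\rho$ commutes with some $K$, that is, when the $3\times4$ matrix $(s,T)$ has rank at most one. Its minors are analytic in $t$, so these measures vanish either at all times or only at isolated instants (compare Ref.~\cite{Ferraro}).

The sudden death of TDD reported in Ref.~\cite{AM} therefore cannot occur. For the Werner state of purity parameter $r$ used there, Eq.~\eqref{eq:X} gives, after local rotations,
\[
\Tc=2|\rho_{14}|=\frac r{\kappa^2}\Big|\mu^2+2Be^{-\gamma\kappa^2t/2}(2B\cos\kappa t-i\kappa\sin\kappa t)\Big|,\qquad\kappa^2=\mu^2+4B^2 .
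\]
For $r>0$ a zero requires $\mu^2=4B^2e^{-\gamma\kappa^2t/2}$, so there is at most one. The real contrast is between entanglement and all three discord-like measures.

\subsection{Arbitrary initial states}
\textbf{Result 1.} \emph{Fix $\chi$ as in Sec.~2, and let $w=\Tr[\varrho(0)\chi(2H/N)]$ be the weight of the initial state away from the exceptional energies. There are constants $c,C,\nu$ such that, for every $N\geq2$, every symmetric $\varrho(0)$ and every $t\geq0$,}
\begin{equation}\label{eq:main}
R(t)\geq\Big(cw-\frac CN-Ce^{-\nu t}\Big)I .
\end{equation}
\emph{In particular, if $w\geq4C/(cN)$, then for all $t\geq\nu^{-1}\ln[4C/(cw)]$,}
\begin{equation}\label{eq:death}
\Cc(t)=0,\qquad\Tc(t)\geq cw/2,\qquad\Uc_c(t)\geq\Uc(t)\geq cw/4 .
\end{equation}

To prove this, take a unit vector $\xi\in\mathbb R^4$ and let $f=(\sum_\alpha\xi_\alpha n_\alpha)^2$. No orbit in the support of $\chi(h)$ is planar, so $\bar f>0$ there. By compactness, $\bar f\geq c$ uniformly in the orbit and in $\xi$. Hence, at every point of the sphere,
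\[
f\geq\chi(h)f\geq f^\circ+c\,\chi(h).
\]
We apply the positive map $\Phi_tQ$ and take the expectation in $\varrho(0)$. By Eq.~\eqref{eq:r}, the left side becomes $\xi^TR(t)\xi+O(1/N)$. By Eqs.~\eqref{eq:energy} and \eqref{eq:decay}, the right side is at least $cw-C/N-Ce^{-\nu t}$. The constants are uniform in $\xi$, since $f$ is a bounded combination of the functions $n_\alpha n_\beta$. This proves Eq.~\eqref{eq:main}. Under the stated conditions $R\geq(cw/2)I$, so $\Cc=0$ by Eq.~\eqref{eq:sep} and $\Delta\geq cw/2$. This gives Eq.~\eqref{eq:death}.

The result extends to all permutation-invariant states, which include the $N$-qubit analogues of the mixed states of Ref.~\cite{AM}. The collective operators are block diagonal in the total spin $j$. In a block with $j\geq1$, $H$ is the Hamiltonian \eqref{eq:H} of $2j$ qubits with couplings $\eta\mu_i$, where $\eta=(2j-1)/(N-1)$. Let $\Ec_\eta$ be the corresponding exceptional set. Fix a smooth $\chi(\eta,\varepsilon)\in[0,1]$ with compact support in $\{\eta>0,\ \varepsilon\notin\Ec_\eta\}$, so that $\chi=0$ for $\eta$ below some $\eta_0>0$. Let $w$ now be the initial expectation of $\chi(\eta,H/j)$.

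The estimates of Sec.~2 are uniform for $\eta\in[\eta_0,1]$, because the flow depends smoothly on $\eta$ and the support of $\chi$ is compact. Thus the matrix $R'$ of the $2j$-qubit problem obeys Eq.~\eqref{eq:main} in each such block. By Eq.~\eqref{eq:R}, this block contributes $VR'V+O(1/N)$ to $R$, where $V=\mathrm{diag}(1,\eta,\eta,\eta)$. Every other block contributes at least $-I/(N-1)$. Averaging over the blocks gives Eq.~\eqref{eq:main} with $c\eta_0^2$ in place of $c$. As before, $\Cc=0$ and $\Tc\geq cw/2$ follow, and Eq.~\eqref{eq:order} gives $\Uc_c\geq\Uc\geq\Tc^2/2$.

Result 1 is not a consequence of symmetry alone. If $\mu_1=\mu_2$, the Dicke states are stationary. All but the two polarized ones have $T_{zz}-s_z^2=-(1-s_z^2)/(N-1)<0$, so their pairs stay entangled. The same happens along $x$ for one-axis twisting with $B=0$.

For one-axis twisting, the discord survives with no condition on the energy.

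\medskip\noindent
\textbf{Result 2.} \emph{For one-axis twisting there is $c>0$ such that, for every $N\geq5$ and every symmetric initial state, the steady values of $\Tc$, $\Uc$ and $\Uc_c$ are at least $c/N$.}
\medskip

Since $p_k$ is linear in the state, it suffices to show that $p_k\geq c/N$ for every $k$ in every normalized eigenstate $\psi$. Let $\psi_l$ be the amplitude of the Dicke state with $l$ qubits along $-k$, and put $q^2=\sum_{l=1}^{N-1}|\psi_l|^2$. Then
\[
p_k=\sum_l\frac{2l(N-l)}{N(N-1)}|\psi_l|^2\geq\frac{2q^2}N .
\]
With $S_\pm$ the ladder operators of $k\cdot S$, write $S_x=k_x\,k\cdot S+(\alpha S_++\bar\alpha S_-)/2$ and $S_z=k_z\,k\cdot S+(\beta S_++\bar\beta S_-)/2$. Here $|\alpha|^2=1-k_x^2$ and $|\beta|^2=1-k_z^2$. With $b_l=\sqrt{(l+1)(N-l)}$, the only nonzero elements above the diagonal are
\begin{equation}\label{eq:elements}
H_{l,l+1}=\frac{b_l}2\Big(B\beta+\mu k_x\alpha\frac{N-2l-1}{N-1}\Big),\qquad
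H_{l,l+2}=\frac{\mu\alpha^2b_lb_{l+1}}{4(N-1)} .
\end{equation}
Choose $r\in\{1,2\}$ to maximize $\Lambda=|H_{0r}|$. The continuous functions $|\alpha|$ and $|B\beta+\mu k_x\alpha|$ of $k$ have no common zero, so $\Lambda\geq c$. Further, $|H_{l,l+1}|\leq2|H_{01}|+C$ for $l\leq3$, while $H_{l,l+2}$ and $H_{ll}-H_{00}$ are bounded for $l\leq2$. All these numbers are therefore at most $C\Lambda$ in modulus.

Eliminating the eigenvalue between rows $0$ and $r$ of the eigenvalue equation gives
\[
H_{r0}|\psi_0|^2=(H_{00}-H_{rr})\bar\psi_0\psi_r-\sum_{l\neq0,r}H_{rl}\bar\psi_0\psi_l+\sum_{l=1,2}H_{l0}\bar\psi_l\psi_r .
\]
Only $l\leq4\leq N-1$ occurs. Hence $|\psi_0|^2\leq C(|\psi_0|q+q^2)$, and so $|\psi_0|\leq Cq$. Replacing $k$ by $-k$ gives $|\psi_N|\leq Cq$. Normalization now forces $q\geq c$, which proves Result 2.

The ground state of the one-axis twisting model shows that the order $1/N$ is optimal in both results. Let $E_\downarrow$ be the mean energy of the coherent state along $-z$. By Eq.~\eqref{eq:R},
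\begin{equation}\label{eq:witness}
\langle H\rangle-E_\downarrow=\tfrac N4\big[\mu T_{xx}+2B(1+s_z)\big],
\end{equation}
so the energy acts as an entanglement witness, as in Ref.~\cite{Dowling}. For $k$ along $-z$, Eq.~\eqref{eq:elements} gives $|H_{02}|\geq\mu/(2\sqrt2)$, and $H_{22}-H_{00}$ is bounded. A trial state built from $l=0,2$ then puts the ground energy below $E_\downarrow-c$. Thus the ground state has $T_{xx}\leq-c/N$. Mixing it with a fraction $w$ of any symmetric state gives $T_{xx}(t)\leq w-(1-w)c/N$. For $w$ below a small multiple of $1/N$, the pair is therefore entangled at all times.

For Result 2, note that in the $S_x$ basis $H$ is tridiagonal with nonzero off-diagonal elements, so its spectrum is simple. It is also real in the $S_z$ basis and commutes with $e^{i\pi S_z}$. Every eigenstate, and hence every steady state, thus has $T$ diagonal and $s$ along $z$. In the ground state, Eq.~\eqref{eq:witness} and $T_x\geq-1/(N-1)$ give $1+s_z=O(1/N)$. Positivity of $\rho$ gives $T_x+T_y=1-T_z\leq2(1+s_z)$, and also $T_y\geq-1/(N-1)$. Measuring along $z$ now yields $\Uc\leq\Tc\leq T_>=O(1/N)$.

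\subsection{Coherent spin states}
Secondly, we take a coherent spin state $\ket{n^*}$, the usual starting point for squeezing, with $h(n^*)\notin\Ec$. Let $n(\tau)$ be its orbit, and let $m$ be the highest order to which a nonzero affine function of $n(\tau)$ can vanish at $\tau=0$. The orbit is analytic and not planar, so $m$ is finite. We have $m=3$ except at the finitely many points of each orbit where $\det(\dot n,\ddot n,\dddot n)=0$.

\medskip\noindent
\textbf{Result 3.} \emph{Fix such an $n^*$. For all sufficiently large $N$,}
\begin{equation}
\Cc(t)=0\quad\text{for all }t\geq CN^{-1/(m-1)},\qquad
\Tc,\ \Uc,\ \Uc_c\geq c\min\{t,1\}\quad\text{for all }t\geq0 .
\end{equation}
\emph{The generic exponent $1/2$ cannot be improved.}
\medskip

Choose $\chi$ with $\chi(h(n^*))=1$. By Eqs.~\eqref{eq:berezin} and \eqref{eq:energy}, $w=1+O(1/N)$. Result 1 then covers all $t\geq t_1$, with $t_1$ independent of $N$.

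On $[0,t_1]$ we compare $R$ with $R^{\rm cl}_{\alpha\beta}(t)=P_t(n_\alpha n_\beta)(n^*)$. The $l$th time derivative of $R_{\alpha\beta}$ is $\bra{n^*}\Phi_tQ(G_N^lr_{\alpha\beta})\ket{n^*}$. By Eqs.~\eqref{eq:berezin} and \eqref{eq:duhamel},
\begin{equation}\label{eq:short}
\frac{d^l}{dt^l}\big(R-R^{\rm cl}\big)=O(1/N),\qquad l=1,2 .
\end{equation}
The two matrices agree exactly at $t=0$, so $R=R^{\rm cl}+O(t/N)$.

For a unit $\xi$, expand $\sum_\alpha\xi_\alpha n_\alpha(\tau)=\sum_{l\leq m}a_l\tau^l+O(|\tau|^{m+1})$. The definition of $m$ and compactness give $\sum a_l^2\geq c$. Now $\tau=\sqrt t(\sqrt t+\sqrt\gamma Z)$, and the Gram matrix of the powers $0,\dots,m$ of $\sqrt t+\sqrt\gamma Z$ is uniformly positive for $t\leq1$. The polynomial thus has root mean square at least $ct^{m/2}$, and the remainder has root mean square $O(t^{(m+1)/2})$. Hence $R^{\rm cl}\geq ct^mI$ for small $t$. This extends to $[0,t_1]$, because $R^{\rm cl}$ is continuous and, by nonplanarity, positive definite for $t>0$. It follows that
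\[
R(t)\geq(ct^m-Ct/N)I ,
\]
which gives the claim for $\Cc$.

For the other measures, given $k$, take a unit vector $u\perp k$ in the plane spanned by $n^*$ and $v(n^*)$. The function $u\cdot n(\tau)$ has $a_0^2+a_1^2\geq c$, so the same argument gives $1-k^TT^{\rm cl}k\geq\mathbb E(u\cdot n(\tau))^2\geq ct$. Hence $\Delta\geq ct-Ct/N$, as required.

For sharpness we take one-axis twisting. Let $u$ be a unit vector orthogonal to $\dot n(0)$ and $\ddot n(0)$. Its part $u_\perp$ orthogonal to $n^*$ is nonzero, since $n^*\cdot\ddot n(0)=-|v|^2\neq0$. Put $\xi=(-u\cdot n^*,u)$ and $A=\sum\xi_\alpha\sigma_\alpha$, and let $\phi(\tau)=\langle A\otimes A\rangle$ under the unitary evolution. Since $\xi^TR^{\rm cl}\xi=O(t^3)$, Eq.~\eqref{eq:short} gives
\begin{equation}\label{eq:sharp}
\xi^TR(t)\xi=t\big[\phi'(0)+\tfrac\gamma2\phi''(0)\big]+O(t^2/N)+O(t^3).
\end{equation}
By Eqs.~\eqref{eq:berezin}, \eqref{eq:LN} and \eqref{eq:r}, $\phi''(0)=O(1/N)$, and it does not depend on $\gamma$.

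Acting on $\ket{n^*}$, the operator $A\otimes A$ flips two qubits, so only their mutual coupling $\mu\sigma_x\otimes\sigma_x/[2(N-1)]$ contributes to $\phi'(0)$. Using $u_\perp\perp v$ and writing $n^*=(x,y,z)$, we find
\[
\phi'(0)=\frac{2\mu}{N-1}(u_\perp)_x(n^*\times u_\perp)_x
=\frac{2\mu B|u_\perp|^2}{(N-1)|v|^2}\,xy\,[\mu(1-x^2)-Bz].
\]
This is negative on a nonempty open set, which contains points of nonexceptional energy with $m=3$. For such a point and a small fixed $\gamma>0$, the bracket in Eq.~\eqref{eq:sharp} is at most $-c/N$. Then $R(t)$ is not positive, and the pair is entangled, throughout $0<t<cN^{-1/2}$. This completes the proof of Result 3.

Lastly we evaluate the steady correlations for one-axis twisting. Put $\lambda=\mu/B$, $\epsilon=h(n^*)/B$ and
\[
z_\pm=\frac{1\pm\sqrt{1-2\lambda\epsilon+\lambda^2}}\lambda,\qquad z_1=z_-,\quad z_2=\min\{\epsilon,z_+\},\quad z_3=\max\{\epsilon,z_+\}.
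\]
Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of parameter $(z_2-z_1)/(z_3-z_1)$.

\medskip\noindent
\textbf{Result 4.} \emph{For one-axis twisting and $h(n^*)\notin\Ec$, the steady pair state has $s$ along $z$ and $T$ diagonal. Up to errors $O(1/N)$,}
\begin{equation}\label{eq:steady}
s_z=z_3-(z_3-z_1)\frac{\mathbf E}{\mathbf K},\quad
T_x=\frac{2(\epsilon-s_z)}\lambda,\quad
T_y=\frac{2-2\epsilon s_z-T_x}3,\quad T_z=1-T_x-T_y .
\end{equation}

The form of the state was shown above. On the energy shell, $x^2=2(\epsilon-z)/\lambda$ and $y^2=(z-z_-)(z_+-z)$. Since $\dot z=\mu xy$, we have $\dot z^2=2\lambda B^2(z-z_1)(z_2-z)(z_3-z)$. On every orbit of the shell, $z$ is therefore of the form $z_1+(z_2-z_1)\,\mathrm{sn}^2$, and its time average is the stated $s_z$. The averages of $x^2$, $y^2$ and $z^2$ follow from the shell equation, from $|n|=1$, and from the vanishing average of $d(xy)/d\tau=B(x^2-y^2-\lambda x^2z)$. They are the stated $T_a$.

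In particular, for $f=z,x^2,y^2,z^2$ the average $\bar f$ depends only on the energy. We split
\[
f=(1-\chi(h))f+f^\circ+\chi(h)\bar f ,
\]
with $\chi$ supported near $h(n^*)$ and equal to one there. The first term lies between $\pm(1-\chi(h))$, so it contributes $O(1/N)$ to $\langle Q(f)\rangle$. The second contributes $O(1/N)$ as $t\to\infty$, by Eq.~\eqref{eq:decay}. The third contributes $\bar f(n^*)+O(1/N)$, by Eqs.~\eqref{eq:berezin} and \eqref{eq:energy}. This proves Result 4.

The limiting TDD follows from Eqs.~\eqref{eq:X} and \eqref{eq:steady}. For the other two measures, use the triplet basis of states with zero spin along $x$, $y$ and $z$. There $\rho$ has diagonal entries $p_a=(1-T_a)/2$ and one pair of off-diagonal entries $\pm is_z/2$. With $d_1=\sqrt{p_xp_y-s_z^2/4}$ and $d_2=\sqrt{p_x+p_y+2d_1}$, the square root of its $xy$ block $M$ is $(M+d_1I)/d_2$. The matrix $W$ is then diagonal, with
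\begin{equation}
W_{xx}=\frac{2\sqrt{p_z}\,(p_y+d_1)}{d_2},\qquad
W_{yy}=\frac{2\sqrt{p_z}\,(p_x+d_1)}{d_2},\qquad
W_{zz}=2d_1+\frac{s_z^2}{d_2^2}.
\end{equation}
Thus $\Uc=1-\max_aW_{aa}$, and $\Uc_c=1-W_{zz}$ when $s_z\neq0$. The steady values depend only on $\mu/B$ and the initial energy, which extends the dependence noticed for two qubits in Ref.~\cite{AM}.

Elliptic integrals and logarithmic singularities are familiar from the spectrum and the time-averaged magnetization of this class of models \cite{Ribeiro,Sciolla}. Here they also govern the discord. For $\lambda>1$, the energy $\epsilon=1$ is that of the separatrix. As $\epsilon\to1$ we have $\mathbf K\sim\frac12\ln(1/|\epsilon-1|)$, $\mathbf E\to1$ and $z_3-z_1\to2(\lambda-1)/\lambda$. Then $T_z\to1$, and the large-$N$ limit of TDD behaves as
\begin{equation}
\Tc=T_>\sim\frac{8(\lambda-1)}{\lambda^2}\,\frac{\max\{1,(\lambda-1)/3\}}{\ln(1/|\epsilon-1|)} .
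\end{equation}
The separatrix energy must therefore be excluded from any lower bound that is independent of $N$.

\section{Conclusion}
We have proved that, under intrinsic decoherence, pairs of qubits in the spin squeezing model lose their entanglement exactly and permanently while keeping their TDD, LQU and UIN. The only condition on a symmetric initial state is a large enough weight, of order $1/N$, away from the exceptional energies. Both effects come from the positivity of the Fano--Bloch matrix, which in turn reflects the nonplanarity of the classical orbits. The threshold $1/N$, the least surviving discord $1/N$ and the generic death time $N^{-1/2}$ are all optimal in order. For any two-qubit state, TDD is at least as large as both the concurrence and LQU, so it is not the more fragile measure.

We have not evaluated the constants, and so we do not give the smallest $N$ at which Results 1 and 3 take effect. A complete description of entanglement at the exceptional energies also remains open.

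\end{document}
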